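\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Sums}{\mathcal{S}}
\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Long Arithmetic Progressions in Sumsets and Subset Sums:\\ Optimal Thresholds and Deterministic Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite addition theorems guarantee long arithmetic progressions in the sumsets and subset sums of a dense set $A$ of $n$ integers in $[0,m]$. Chen, Mao and Zhang [STOC~'25] showed how to find such a progression in near-linear time, together with a randomized procedure that writes its terms as sums. For sumsets they need $332k$ summands, where Lev's theorem needs about $2k$. For subset sums they need $n=\Omega(\sqrt{m\log m})$, where the Szemer\'edi--Vu theorem needs only $n=\Omega(\sqrt m)$. We remove both losses, and also the randomness.
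\begin{itemize}
\item Under Lev's hypothesis we find $m+1$ consecutive integers in $(2k-1)A$, and $2k-1$ is best possible. After $\tO(n)$ preprocessing, each term is represented in $\log^{O(1)}m$ time.
\item For $m\leq\ell\leq n^2/20000$ we find, in $O(n\log n)$ time, a progression of length $\ell$ in the subset sums of $O(\ell/n+\log\ell)$ elements of $A$. The range and the number of elements are optimal up to constant factors.
\end{itemize}
The method for sumsets also works where no existence theorem applies. If $m=\max(A)$ and $0\in A$, it decides whether $t\in hA$ in time $\tO(n+m^2/\min\{t,hm-t\})$. In particular, Unbounded Subset Sum with largest item $m$ and target $t$ can be solved in time $\tO(n+m^2/t)$. Under SETH this is essentially optimal for $t=\Theta(m^\alpha)$, for every rational $\alpha\in[1,2)$.
\end{abstract}

\section{Introduction}
For a set $A$ of integers, $kA$ is the set of sums of $k$ elements of $A$, with repetition allowed, and $\Sums(A)$ is the set of sums of subsets of $A$. The arithmetic progression $\{s\}+\{0,d,\ldots,\ell d\}$ has difference $d$ and length $\ell$. We write $\Z[x,y]$ for the set of integers in $[x,y]$.

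The finite addition theorems of S\'ark\"ozy~\cite{Sar89,Sar94}, sharpened by Lev~\cite{Lev97,Lev03} and by Szemer\'edi and Vu~\cite{SV06a,SV06b}, say that $kA$ and $\Sums(A)$ contain long progressions once $A$ is dense enough. Results of this kind mark out the easy instances of two NP-hard problems.
\begin{itemize}
\item Subset Sum asks whether $t\in\Sums(A)$. On dense instances a long progression yields the answer in near-linear time~\cite{BW21}.
\item Unbounded Subset Sum asks whether $t$ is a non-negative integer combination of $a_1<\cdots<a_n$. If these have greatest common divisor $1$, the answer is yes for $t\geq 2a_{n-1}a_n/n$~\cite{EG72} and for $t>a_n^2/(n-1)$~\cite{Dix90}.
\end{itemize}
Such theorems do not say how to find a representation. Chen, Mao and Zhang~\cite{CMZ25} gave the first constructive versions with running time near-linear in $|A|$, at the price of weaker bounds. We show that the weakening can be avoided.

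\subsection{Solutions and Witnesses}
We use the terminology of~\cite{CMZ25}. A \emph{solution} for $z\in kA$ is a vector $(x_a)_{a\in A}$ of non-negative integers with $\sum x_a=k$ and $\sum x_aa=z$, stored as the list of its nonzero entries. A solution for $z\in\Sums(A)$ is a subset with sum $z$. A \emph{witness} for an inclusion $P\subseteq kA$ or $P\subseteq\Sums(A)$ is a data structure that maps each $z\in P$ to a solution. The time this takes is its \emph{query time}.

All our algorithms and witnesses are deterministic. We work on a word RAM with words of $O(\log M)$ bits, where $M$ is the largest number in the input. Both $\tO(\cdot)$ and the word ``polylogarithmic'' refer to fixed powers of $\log M$.

\subsection{Our Contribution}
\subsubsection{Finite Addition Theorem I -- Sumsets}
Let $A\subseteq\Z[0,m]$ have $n$ elements, with $0\in A$ and $\gcd(A)=1$. Lev~\cite{Lev97} proved that $(2k-1)A$ contains $m+1$ consecutive integers if $n\geq(m-1)/k+2$. Theorem~1.2 of~\cite{CMZ25} assumes $n\geq(m+1)/k$ and finds such a block in $332kA$ in $O(n\log m)$ time. Its witness is randomized, with expected query time $O(\min\{m/n,n\}\log n+\log m)$. We make Lev's statement constructive exactly as it stands.

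\begin{theorem}\label{thm:ka}
Let $A\subseteq\Z[0,m]$ be a set of $n$ integers with $0\in A$ and $\gcd(A)=1$. Let $k$ be a positive integer with $n\geq\frac{m-1}{k}+2$. In $\tO(n)$ time we can compute a progression
\[
\{s\}+\{0,1,\ldots,m\}\subseteq(2k-1)A
\]
and a witness with $\log^{O(1)}m$ query time.
\end{theorem}

\noindent\textbf{Remark.} The number $2k-1$ cannot be lowered. The set $A=\{0,1\}+\{0,2k,4k,\ldots,2kr\}$, with $r\geq1$ and $m=2kr+1$, satisfies the hypothesis, and $(2k-2)A$ misses the class $-1$ modulo $2k$. Under the hypothesis of~\cite{CMZ25} and for $n\geq3$, the theorem applies with $\lceil kn/(n-2)\rceil$ in place of $k$. Thus $332k$ drops below $6k$, and to about $2k$ for large $n$. Our preprocessing does carry more logarithmic factors than theirs.

\medskip
Lev's threshold is not a barrier for algorithms. The next theorem has no density hypothesis and handles every target, whether or not it is representable.

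\begin{theorem}\label{thm:all}
Let $A\subseteq\Z[0,m]$ be a set of $n\geq3$ integers that contains $0$ and $m$. Let $h,t$ be integers with $0<t<hm$, and put
\[
\omega=\max_{a\in A\setminus\{0,m\}}\max\Bigl\{\frac at,\ \frac{m-a}{hm-t}\Bigr\}\leq\frac{m}{\min\{t,hm-t\}}.
\]
In $\tO(n+m\omega)$ time we can decide whether $t\in hA$, and return a solution if there is one.
\end{theorem}

\subsubsection{Finite Addition Theorem II -- Subset Sums}
Szemer\'edi and Vu~\cite{SV06a} proved that $\Sums(A)$ contains a progression of length $m$ if $A\subseteq\Z[1,m]$ and $n=|A|\geq C\sqrt m$. Conlon, Fox and Pham~\cite{CFP21} strengthened this and bounded the number of summands. Theorem~1.4 of~\cite{CMZ25} constructs a progression of length $\ell$ for $m\leq\ell\leq n^2/(5\cdot10^8\log 2n)$. It uses a subset of $O(\ell\log n/n)$ elements, called a coreset, and a randomized witness. That paper leaves open how to reach the Szemer\'edi--Vu threshold constructively. We reach it in the same running time.

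\begin{theorem}\label{thm:ss}
Let $A\subseteq\Z[1,m]$ be a set of $n$ integers, and let $\ell$ be an integer with
\[
m\leq\ell\leq\frac{n^2}{20000}.
\]
In $O(n\log n)$ time we can compute a subset $A'\subseteq A$ with $|A'|\leq 6000\,\ell/n+18\log\ell$, a progression
\[
\{s\}+\{0,d,\ldots,\ell d\}\subseteq\Sums(A')
\]
with $d\leq3m/n$, and a witness with $O(|A'|)$ query time.
\end{theorem}

\noindent\textbf{Remark.} Every coreset has at least $\log\ell$ elements. For $A=\Z[1,n]$ it has at least $\ell/n$ elements, and $\ell\leq n^2$. So the coreset size and the upper bound on $\ell$ are optimal up to constant factors. The proof is elementary and uses no result from additive combinatorics. In particular it gives the Szemer\'edi--Vu theorem with $C=142$.

\subsubsection{Applications in Unbounded Subset Sum}
Theorem~1.5 of~\cite{CMZ25} finds a solution in near-linear expected time when $t\geq333\lceil a_n/(n-1)\rceil a_{n-1}$. We obtain a trade-off for all targets.

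\begin{theorem}\label{thm:uss}
Given positive integers $a_1<\cdots<a_n$ with $n\geq2$ and a target $t\geq1$, we can decide Unbounded Subset Sum, and find a solution if there is one, in time
\[
\tO\Bigl(n+\frac{a_{n-1}a_n}{t}\Bigr).
\]
Assuming the Strong Exponential Time Hypothesis (SETH), for every rational $\alpha\in[1,2)$ and every $\eps\in(0,1)$, no algorithm decides the instances with $t=\Theta(a_n^\alpha)$ in time $n^{O(1)}(a_n^2/t)^{1-\eps}$.
\end{theorem}

The time is $\tO(n)$ whenever $t\geq c\,a_{n-1}a_n/n$, for any fixed $c>0$. This covers the two thresholds quoted above, as well as the leading term $a_{n-1}a_n/(n-1)$ of the recent sharp bound of Chen, Hu, Mao and Zhang~\cite{CHMZ26b}.

\subsection{Technique Overview}
\paragraph{Sumsets: cover or lift.} The proof in~\cite{CMZ25} replaces the theorems of Mann and Kneser by constructive substitutes, and each substitution costs a constant factor. We instead design a complete search algorithm, so that the sharp existence theorem can be used as it is.

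Suppose that we can afford about $\tau$ summands. We look for a multiplier $u$ that makes every residue $ua\bmod m$ as small as $\tO(m/\tau)$. If the search fails, it exhibits $O(\log m)$ elements that generate $\Z_m$ within our budget. Their sums form few arcs, so they can be computed quickly. If the search succeeds, $A$ lifts to a planar lattice, inside a rectangle with only $\tO(m/\tau)$ lattice points. There we can solve the problem exactly by convolution. For fast queries, we treat points deep inside the convex hull by rounding. The other relevant points fit into a few rectangles, which we tabulate.

The search uses a dissociativity argument in the style of Chang~\cite{Cha02}. The convolution scheme adapts those of Jansen and Rohwedder~\cite{JR23} and Klein~\cite{Kle22}. Lifting, rounding with a reserve, and separating interior from boundary are also central to~\cite{CHMZ26a,CMZ26b,JM26}.

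\paragraph{Subset sums: greedy augmentation.} As in~\cite{CMZ25}, we grow a progression using pairs of elements. A pair whose gap is divisible by the current difference extends the progression, and pairs with other gaps reduce the difference. Their proof loses one logarithm in making multiplicities uniform, and another by paying about $\ell/n$ elements at every scale. We choose pairs greedily and compare each choice with the elements that are never used. A scale is then expensive only if the local density of those elements halves at that scale, so the costs telescope. The same lemma, applied to a multiset of gaps, supplies the initial progression.

\subsection{Other Related Work}
Galil and Margalit~\cite{GM91} gave an earlier constructive theorem for subset sums, with running time $\tO(m)$. A sequel~\cite{CMZ26a} to~\cite{CMZ25} constructs progressions in sparse subset sums. We know it only through its description in~\cite{CMZ26b}, and we do not use it. Jin and Mao~\cite{JM26} and Chen, Mao and Zhang~\cite{CMZ26b} recently solved Subset Sum in time $n+m^{1+o(1)}$, and Unbounded Subset Sum takes time $\tO(n+m)$~\cite{JR23,Kle22}. These bounds are at least linear in $m$, whereas in Theorems~\ref{thm:ka} and~\ref{thm:ss} the time can be about $\sqrt m$, and in Theorem~\ref{thm:ka} even less. Aggarwal, Joux, Santha and W\k{e}grzycki~\cite{AJSW24} solved Unbounded Subset Sum in polynomial time for $t\geq\eps a_n^2$ and fixed $\eps$.

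\subsection{Paper Outline}
Section~\ref{sec:pre} lists the results that we quote. Section~\ref{sec:lift} develops the dichotomy between covering and lifting, and Section~\ref{sec:ka} derives Theorems~\ref{thm:ka} and~\ref{thm:all} from it. Section~\ref{sec:ss}, which can be read independently, proves Theorem~\ref{thm:ss}. Section~\ref{sec:app} proves Theorem~\ref{thm:uss}.

\section{Notations}\label{sec:pre}
Logarithms have base $2$. We put $\lambda=\lfloor\log m\rfloor+1$, so that $2^\lambda>m$. We write $\res{x}$ for the representative of $x$ modulo $m$ in $(-m/2,m/2]$. Note that $|\res{x\pm y}|\leq|\res x|+|\res y|$. The \emph{gap} of a pair of integers is the absolute value of their difference. For a convex set $Q$, the set $cQ$ is its dilate by $c$. A subset sum of a multiset uses each copy at most once.

Sections~\ref{sec:lift} and~\ref{sec:ka} use four known results.
\begin{enumerate}[label=(F\arabic*)]
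\item\label{f:conv} (Convolution witnesses~\cite{AN96,ALLT11}.) Given $X,Y\subseteq\Z_N$, one can compute $X+Y$, and one representation $x+y$ of each of its elements, deterministically in time $N\log^{O(1)}N$.
\item\label{f:iwa} (Iwaniec~\cite{Iwa78}.) For $N\geq2$, any $C\log^2N$ consecutive integers include one that is coprime to $N$. Here $C$ is an absolute constant.
\item\label{f:kne} (A standard consequence of Kneser's theorem~\cite{Kne53}.) If $D$ contains $0$ and generates a finite abelian group $G$, then $jD=G$ for all $j\geq2|G|/|D|$.
\item\label{f:lev} (Lev~\cite[Theorem 1]{Lev96}.) If $\min(A)=0$, $\max(A)=l$, $\gcd(A)=1$ and $|A|=n\geq3$, then $|jA|\geq|(j-1)A|+\min\{l,\,j(n-2)+1\}$ for all $j\geq2$.
\end{enumerate}

\section{Covering and Lifting}\label{sec:lift}
In this section $A\subseteq\Z[0,m]$ has $n\geq3$ elements, contains $0$ and $m$, and has $\gcd(A)=1$. Put $B=A\setminus\{0,m\}$.

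\subsection{Covering All Residues or Finding a Multiplier}
We first need a short sum that is invertible modulo $m$.

\begin{lemma}\label{lem:unit}
In $\tO(n)$ time we can find a sum $g$ of $\kappa=O(\lambda^3)$ elements of $B$, with repetition allowed, such that $\gcd(g,m)=1$.
\end{lemma}
\begin{proof}
Start with $g=0$ and scan $B$. Whenever $e=\gcd(g,a,m)$ is smaller than $\gcd(g,m)$, replace $g$ by $g+ca$, where $c\geq0$ is least with $\gcd(g+ca,m)=e$. There are at most $\log m$ replacements, and at the end $\gcd(g,m)=1$.

It remains to show that $c$ exists and is $O(\lambda^2)$. Dividing by $e$, we may assume that $e=1$. A prime that divides both $m$ and $a$ does not divide $g$, so it never divides $g+ca$. Let $N$ be the product of the other primes dividing $m$. Then $g+ca$ is coprime to $N$ if and only if $c+ga^{-1}$ is, with the inverse taken modulo $N$. Now apply~\ref{f:iwa}.
\end{proof}

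In the next lemma, the weight $w(a)$ is the cost of using $a$ once. Weights are fractions whose numerators and denominators fit in $O(1)$ words.

\begin{lemma}\label{lem:dich}
There is an absolute constant $c_0$ such that the following holds. Let $w\colon B\to(0,\omega]$, where $\omega\leq1/(c_0\lambda^5)$. In $\tO(n+m\omega)$ time we can compute one of the following.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item A data structure that, given $t$, returns in polylogarithmic time non-negative integers $(x_a)_{a\in B}$ with $\sum x_aa\equiv t\pmod m$ and $\sum x_aw(a)\leq1$.
\item An integer $u\in\Z[1,m-1]$ with $|\res{ua}|\leq4\lambda^3m\,w(a)$ for all $a\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $g$ and $\kappa$ from Lemma~\ref{lem:unit}, and treat $g$ as an extra element of weight $w(g)=\kappa\omega$. Replacing $g$ by its summands never increases the total weight. For $a\in B\cup\{g\}$ put $H_a=\lfloor1/(2\lambda^2w(a))\rfloor$. If $c_0$ is large enough then $H_a\geq1$, and therefore $H_a\geq1/(4\lambda^2w(a))$. For a set $\Gamma$ of elements with $g\in\Gamma$, let
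\[
U(\Gamma)=\{u\in\Z_m:|\res{ua}|\leq m/H_a\text{ for all }a\in\Gamma\}.
\]
Every $u\in U(\Gamma)$ has the form $jg^{-1}$ with $|j|\leq m/H_g=\tO(m\omega)$. So we can list $U(\Gamma)$ in $\tO(|\Gamma|(1+m\omega))$ time.

\smallskip\noindent\textbf{The search.} Start with $\Gamma=\{g\}$. While $U(\Gamma)\neq\{0\}$, pick a nonzero $u\in U(\Gamma)$ and look for $a\in B$ with $|\res{ua}|>\lambda m/H_a$. If there is none, then $u$ satisfies (ii) and we stop. Otherwise add $a$ to $\Gamma$.

We claim that fewer than $\lambda$ elements are added. Suppose that $a_1,\ldots,a_\lambda$ are added because of $u_1,\ldots,u_\lambda$. Since $2^\lambda>m$, there is a nontrivial relation $\sum\eps_iu_i\equiv0\pmod m$ with $\eps_i\in\{0,\pm1\}$. Let $j$ be least with $\eps_j\neq0$. Each $u_i$ with $i>j$ was picked when $a_j\in\Gamma$. Hence
\[
|\res{u_ja_j}|\leq\sum_{i>j}|\res{u_ia_j}|\leq(\lambda-1)m/H_{a_j},
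\]
which contradicts the choice of $a_j$. So we may assume that the search ends with $|\Gamma|\leq\lambda$ and $U(\Gamma)=\{0\}$.

\smallskip\noindent\textbf{Every residue is covered.} Let $Z=\sum_{a\in\Gamma}a(V_{a,1}+\cdots+V_{a,\lambda})$, where the $V_{a,i}$ are independent and $V_{a,i}$ is uniform on $\Z[0,H_a-1]$. For each nonzero $u\in\Z_m$, some $a\in\Gamma$ has $|\res{ua}|>m/H_a$. Summing a geometric series gives
\[
\bigl|\mathbb E\,e^{2\pi\mathrm i\,uaV_{a,1}/m}\bigr|\leq\frac{m}{2H_a|\res{ua}|}<\frac12 .
\]
Thus $|\mathbb E\,e^{2\pi\mathrm i\,uZ/m}|\leq2^{-\lambda}<1/m$. By Fourier inversion, $Z$ takes every residue with positive probability. Let $N_a$ be the power of two in $[\lambda H_a,2\lambda H_a)$. Then every residue has the form $\sum_{a\in\Gamma}x_aa$ with $0\leq x_a<N_a$. Any such combination has weight at most $\sum_{a\in\Gamma}2\lambda H_aw(a)\leq1$.

\smallskip\noindent\textbf{The data structure.} List the residues $2^jag^{-1}$, for $a\in\Gamma\setminus\{g\}$ and $1\leq2^j<N_a$, as $v_1,\ldots,v_K$. Here $K$ is polylogarithmic. Define subsets of $\Z_m$ by
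\[
S_0=\{0,\ldots,N_g-1\},\qquad S_i=S_{i-1}\cup(S_{i-1}+v_i).
\]
We have just shown that $S_K=\Z_m$. Each $S_i$ is a union of translates of $S_0$, so it consists of at most $1+m/N_g$ maximal arcs. Hence we can compute and store all the $S_i$, as sorted lists of arcs, in $\tO(1+m\omega)$ time.

Given $t$, start with $z=tg^{-1}$. For $i=K,\ldots,1$, test by binary search whether $z\in S_{i-1}$, and subtract $v_i$ from $z$ if it is not. The subtracted residues give the binary digits of $x_a$ for $a\neq g$. The final $z\in S_0$ gives $x_g$.
\end{proof}

\subsection{Exact Computation in the Plane}
For $u\in\Z[0,m-1]$, the \emph{lift} of $A$ by $u$ is
\[
\hat A=\{\hat a:a\in A\},\qquad\hat a=(a,\res{ua}).
\]
It contains $(0,0)$ and $(m,0)$, and it lies in the lattice $\Lambda=\{(x,y)\in\Z^2:y\equiv ux\pmod m\}$ of determinant $m$. Its \emph{width} is $W=\max_a|\res{ua}|$ if $u\neq0$, and $W=m$ if $u=0$. If $u\neq0$, then $W>0$ because $\gcd(A)=1$, and $\gcd(u,m)$ divides $W$. So in both cases $\gcd(u,m)\leq W\leq m$.

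Put $R=[0,m]\times[-W,W]$, and call a translate of $R$ a \emph{box}. A solution for $(t,y)\in h\hat A$ is also a solution for $t\in hA$, and every solution for $t\in hA$ arises in this way for some $y\equiv ut\pmod m$.

\begin{lemma}\label{lem:box}
Given $h\geq1$ and a box $p+R$, in $\tO(W)$ time we can list $h\hat A\cap(p+R)$ and build a witness for it with polylogarithmic query time.
\end{lemma}
\begin{proof}
\textbf{One sumset.} Let $e=\gcd(u,m)$ and choose $v$ with $uv\equiv e\pmod m$. Then $(m/e,0)$ and $(v,e)$ form a basis of $\Lambda$. For $C\geq1$, let $N_1$ be the least power of $2$ above $Ce$, and $N_2$ the least power of $3$ above $2CW/e$. Define a homomorphism
\[
\psi\colon\Lambda\to\Z_{N_1}\times\Z_{N_2}\cong\Z_{N_1N_2},\qquad \alpha(m/e,0)+\beta(v,e)\mapsto(\alpha,\beta).
\]
It is injective on the lattice points of any translate of $CR$. Indeed, the $\beta$-coordinates of two such points differ by at most $2CW/e$. If these are equal, then the $\alpha$-coordinates differ by at most $Ce$. Also $N_1N_2\leq12C^2W$, since $e\leq W$. So if $X,Y\subseteq\Lambda$ and $X+Y$ lies in a translate of $CR$, then~\ref{f:conv} computes $X+Y$, with a representation of each element, in $\tO(C^2W)$ time.

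\smallskip\noindent\textbf{Sparse solutions.} We use the argument of Eisenbrand and Shmonin~\cite{ES06}. Let $x$ be the lexicographically least solution for a point $z\in h\hat A$. Suppose that two different subsets $S,S'$ of its support have the same size and the same sum. Then both vectors $x\pm(\mathbf 1_S-\mathbf 1_{S'})$ are solutions, and one of them precedes $x$, which is impossible. So the size $s'$ of the support satisfies $2^{s'}\leq(s'+1)(s'm+1)(2s'W+1)$. Hence $s'\leq s$ for some fixed $s=O(\lambda)$.

\smallskip\noindent\textbf{Repeated doubling.} Suppose that $z\in p+R$, and let $r=\lfloor\log h\rfloor+1$. For $0\leq i\leq r$ put
\[
z_i=\sum_a\lfloor x_a/2^i\rfloor\,\hat a,\qquad h_i=\sum_a\lfloor x_a/2^i\rfloor .
\]
At most $s$ terms are rounded, and $R$ is convex and contains the origin. Therefore
\[
z_i\in R_i:=2^{-i}p+R-sR,\qquad h_i\in I_i:=\Z[\max\{0,2^{-i}h-s\},\,2^{-i}h].
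\]
Moreover $z_r=0$, $h_r=0$, and $z_i-2z_{i+1}$ is a sum of $h_i-2h_{i+1}\leq s$ points of $\hat A$.

Set $D_r(0)=\{0\}$. For $i=r-1,\ldots,0$ and $c\in I_i$, compute
\[
D_i(c)=R_i\cap\bigcup_{\substack{c'\in I_{i+1}\\0\leq c-2c'\leq s}}\Bigl(\{2z':z'\in D_{i+1}(c')\}+(c-2c')\hat A\Bigr),
\]
adding one copy of $\hat A$ at a time. By induction, $D_i(c)\subseteq c\hat A$ and $z_i\in D_i(h_i)$. Thus $D_0(h)\cap(p+R)$ is the required set. We compute $O(s^3r)$ sumsets, each inside a translate of $(3s+2)R$, so the time is $\tO(W)$. Each point stores how it was obtained. A query follows $O(sr)$ of these pointers.
\end{proof}

\section{Long Arithmetic Progressions in Sumsets}\label{sec:ka}
\subsection{Deciding an Arbitrary Target}
For $0<t<hm$ and $a\in B$, put $w_t(a)=\max\{a/t,\ (m-a)/(hm-t)\}$. Up to a factor of two, this weight expresses both constraints on a solution.

\begin{observation}\label{obs:weight}
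Every solution for $t\in hA$ satisfies $\sum_{a\in B}x_aw_t(a)\leq2$. Conversely, non-negative integers $(x_a)_{a\in B}$ with $\sum x_aa\equiv t\pmod m$ and $\sum x_aw_t(a)\leq1$ extend to a solution for $t\in hA$.
\end{observation}
\begin{proof}
A solution has $\sum_Bx_aa\leq t$ and $\sum_Bx_a(m-a)\leq hm-t$, which gives the first claim. In the converse, the weight bound implies these two inequalities. So
\[
x_m=\frac{t-\sum_Bx_aa}{m},\qquad x_0=\frac{hm-t-\sum_Bx_a(m-a)}{m}
\]
are non-negative integers, and they complete the solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $\gcd(A)\nmid t$, the answer is no. Otherwise divide $A$ and $t$ by $\gcd(A)$, which does not change $\omega$. If $\omega>1/(c_0\lambda^5)$, apply Lemma~\ref{lem:box} with $u=0$ to a box containing $(t,0)$. This takes $\tO(m)=\tO(m\omega)$ time.

Otherwise apply Lemma~\ref{lem:dich} with the weights $w_t$. In case (i), Observation~\ref{obs:weight} gives a solution. In case (ii), the lift by $u$ has width $W\leq4\lambda^3m\omega$. By Observation~\ref{obs:weight}, any solution for $t\in hA$ is a solution for some $(t,y)\in h\hat A$ with
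\[
|y|\leq\sum_{a\in B}x_a|\res{ua}|\leq8\lambda^3m .
\]
Since $y\equiv ut\pmod m$, there are at most $16\lambda^3+1$ candidates for $y$. We test each with Lemma~\ref{lem:box}.
\end{proof}

\subsection{Reducing the Query Time}
Theorem~\ref{thm:all} spends $\tO(n)$ time on each term of Lev's block. We now handle all the terms together.

\begin{lemma}\label{lem:fast}
Let $A$ be as in Section~\ref{sec:lift}, let $k=\lceil(m-1)/(n-2)\rceil$, and let $h=2k-1$. Put $I=[(k-1)m,(k+1)m]$. In $\tO(n)$ time we can build a witness for $hA\cap I$ with $\log^{O(1)}m$ query time.
\end{lemma}
\begin{proof}
Note that $m\leq kn$. Let $c_1$ be a large constant. If $k\leq c_1\lambda^5$, then $m=\tO(n)$, and we apply Lemma~\ref{lem:box} with $u=0$ to two boxes.

Otherwise apply Lemma~\ref{lem:dich} with the constant weight $\omega=1/(k-2)$. This takes $\tO(n)$ time. We have $w_t(a)\leq\omega$ for all $t\in I$ and $a\in B$, so in case (i) Observation~\ref{obs:weight} gives the witness.

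In case (ii), the lift by $u$ has width $W\leq4\lambda^3m/(k-2)\leq8\lambda^3n$. In particular $W<m/2$. Replacing $u$ by $m-u$ if necessary, we may assume that $\hat b=(b,W)$ for some $b\in A$. Put
\[
J=\lceil12W/n\rceil,\qquad M=2J+6,\qquad j=J+4M,\qquad c=(c_x,c_y)=M(\hat m+\hat b).
\]
Then $j=O(\lambda^3)$, so $h\geq5j$ if $c_1$ is large enough. Let $\Lambda'$ be the lattice generated by $\hat A$, and let $Q$ be the convex hull of $\hat A$. Let $f^+$ and $f^-$ be the functions on $[0,m]$ whose graphs are the upper and lower boundaries of $Q$.

\smallskip\noindent\textbf{Claim 1.} \emph{We have $(c+3R)\cap\Lambda'\subseteq j\hat A$.}

The lattice $\Lambda_0$ spanned by $\hat m$ and $\hat b$ has determinant $mW$, so $|\Lambda'/\Lambda_0|\leq|\Lambda/\Lambda_0|=W$. A coset of $\Lambda_0$ has at most six points in $R$. So the image of $\hat A$ in $\Lambda'/\Lambda_0$ has at least $n/6$ elements. By~\ref{f:kne}, $J\hat A$ meets every coset of $\Lambda_0$ in $\Lambda'$.

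Given $z\in3R\cap\Lambda'$, choose $v\in J\hat A$ with $z-v=\alpha\hat m+\beta\hat b$ for integers $\alpha,\beta$. The second coordinate gives $|\beta|\leq J+3$, and then the first gives $|\alpha|\leq M$. Hence
\[
c+z=v+(M+\alpha)\hat m+(M+\beta)\hat b
\]
is a sum of at most $j$ points of $\hat A$. Padding with zeros proves the claim.

\smallskip\noindent\textbf{Claim 2.} \emph{If $t\in I$ and the point $(t,y)$ lies in $hQ$ but not in $c+(h-j)Q$, then it lies in one of the two rectangles}
\[
E^\pm=I\times\bigl[hf^\pm(m/2)-6jW,\ hf^\pm(m/2)+6jW\bigr].
\]
The function $f^+$ is concave with values in $[0,W]$, and $f^-$ is convex with values in $[-W,0]$. So both are $(4W/m)$-Lipschitz on $[m/4,3m/4]$. Let $(t',h')$ be $(t,h)$ or $(t-c_x,h-j)$. Since $|t-hm/2|\leq3m/2$ and $0\leq c_x\leq jm/2$, we have $|t'-h'm/2|\leq jm$. As $h'\geq4j$, this gives $t'/h'\in[m/4,3m/4]$. Therefore
\[
|h'f^\pm(t'/h')-hf^\pm(m/2)|\leq4jW+jW .
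\]
Also $0\leq c_y\leq jW$. Now consider the vertical sections of $hQ$ and of $c+(h-j)Q$ at $t$. Both upper ends are within $6jW$ of $hf^+(m/2)$, and both lower ends are within $6jW$ of $hf^-(m/2)$. The value $y$ lies between the two upper ends or between the two lower ends. This proves the claim.

\smallskip\noindent\textbf{The witness.} We store $Q$. Using Lemma~\ref{lem:box} on $O(j)$ boxes, we also store sorted tables of
\[
j\hat A\cap(c+3R),\qquad h\hat A\cap E^+,\qquad h\hat A\cap E^-,
\]
with their witnesses. This takes $\tO(W)=\tO(n)$ time.

Given $t\in hA\cap I$, we try each point $p=(t,y)\in\Lambda$ with $|y|\leq hW$. There are $O(\lambda^3)$ of them, and at least one lies in $h\hat A$. If $p-c\notin(h-j)Q$, we look up $p$ in the last two tables. By Claim~2 this succeeds if $p\in h\hat A$.

If $p-c\in(h-j)Q$, we find by binary search the upper and lower edges of $Q$ over $(t-c_x)/(h-j)$. Using their endpoints, we write
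\[
p-c=\sum_{i=1}^4\xi_i\hat a_i,\qquad \xi_i\geq0,\qquad\sum_{i=1}^4\xi_i=h-j .
\]
Then $p_1=\sum\lfloor\xi_i\rfloor\hat a_i$ lies in $(h-j)\hat A$, after padding with zeros. The fractional parts of the $\xi_i$ add up to at most $3$, so $p-p_1\in c+3R$. We look up $p-p_1$ in the first table. If $p\in h\hat A$, then $p-p_1\in\Lambda'$, and the lookup succeeds by Claim~1.

Any successful lookup yields a solution for $t\in hA$.
\end{proof}

\subsection{Putting Things Together}
\begin{proof}[Proof of Theorem~\ref{thm:ka}]
If $n=2$, then $A=\{0,1\}$ and $m=1$, and the theorem is trivial. Otherwise put
\[
l=\max(A),\qquad k_0=\Bigl\lceil\frac{l-1}{n-2}\Bigr\rceil\leq k,\qquad L=k_0(n-2)+1 .
\]
Note that $l\leq L\leq2l$. We first locate Lev's block, by showing that
\begin{equation}\label{eq:block}
P=\Z[(k_0-1)l,\ (k_0-1)l+L]\subseteq(2k_0-1)A .
\end{equation}
If $k_0=1$, then $A=\Z[0,l]=P$. If $k_0\geq2$, then~\ref{f:lev} gives
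\[
|(k_0-1)A|\geq k_0+\tfrac12(k_0-1)(L-1),\qquad|k_0A|\geq|(k_0-1)A|+l .
\]
For $t\in P$, the sets $t-(k_0-1)A$ and $k_0A$ both lie in $\Z[0,(k_0-1)l+L]$. The sum of their sizes exceeds the size of this interval by at least $k_0+(k_0-2)(L-l)>0$. So they intersect, which proves~\eqref{eq:block}.

Lemma~\ref{lem:fast}, with $l$ in place of $m$, gives a witness for~\eqref{eq:block}. Finally, $(2k-1)A$ contains $P+\{0,l,2l,\ldots,2(k-k_0)l\}$. Since $L\geq l$, this is a block of consecutive integers. Its length is $L+2(k-k_0)l\geq k(n-2)+1\geq m$. One division reduces a query for this block to a query for $P$.
\end{proof}

\section{Long Arithmetic Progressions in Subset Sums}\label{sec:ss}
The main result of this section is the following augmentation lemma. We shall apply it twice.

\begin{lemma}\label{lem:aug}
Let $X$ be a sorted multiset of integers from $\Z[1,m]$. Let $n\geq8$ and $\ell\geq m$ be integers, and let $P$ be a progression with difference $d_0$ and length $L_0\geq16m/n$. Put
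\[
b=4d_0+480\,\ell/n+18\log\ell .
\]
Assume that at least $n$ distinct values remain whenever at most $b+2$ elements are deleted from $X$. In $O(|X|\log(|X|\ell))$ time we can compute $X'\subseteq X$ with $|X'|\leq b$, a progression of length $\ell$ in $P+\Sums(X')$ whose difference divides $d_0$, and a witness with $O(|X'|+1)$ query time.
\end{lemma}

Here a solution consists of a term of $P$ and a subset of $X'$. We need one auxiliary lemma for reducing the difference and one for increasing the length.

\subsection{Gaps Not Divisible by the Difference}
Completeness criteria of the following kind are known; see~\cite{BW21,CFP21}. What matters here is that a subgroup of order $q$ costs only $q-1$ elements. The binary search in the proof is that of Choi, Kang and Lim~\cite{CKL22} for prime moduli.

\begin{lemma}\label{lem:res}
Let $d\geq2$, and let $g_1,\ldots,g_{d-1}$ be integers not divisible by $d$. In $O(d\log d)$ time we can find a divisor $q\geq2$ of $d$, and $q-1$ of the $g_i$, with the following properties. They are all divisible by $d/q$. Given any multiple $z$ of $d/q$, we can return in $O(q)$ time a subset of them whose sum is congruent to $z$ modulo $d$.
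\end{lemma}
\begin{proof}
Let $q\geq2$ be the least divisor of $d$ such that at least $q-1$ of the $g_i$ are divisible by $d/q$. The divisor $d$ qualifies, and a table of residue counts lets us find $q$ in $O(d\log d)$ time. Keep $q-1$ of these $g_i$, divide them by $d/q$, and view them as nonzero elements of $\Z_q$. By the minimality of $q$, a proper subgroup of order $o$ contains at most $o-1$ of them.

We grow a set $S\subseteq\Z_q$, starting from $\{0\}$. Each step adds one residue and spends one element. Suppose that $|S|=i<q$. There are $q-i\geq\gcd(i,q)$ unspent elements, so one of them, say $g$, lies outside the subgroup of order $\gcd(i,q)$. Its order does not divide $i$. Hence some prime power $o$ divides the order of $g$ but not $i$.

Since $o\nmid|S|$, some coset of the subgroup of order $o$ contains both an $x\in S$ and a $y\notin S$. That subgroup consists of multiples of $g$, so Euclid's algorithm gives $j\in\Z[1,q-1]$ with $y=x+jg$. Binary search along $x,x+g,\ldots,x+jg$ finds $x'\in S$ with $x'+g\notin S$. We insert $x'+g$ into $S$, spend $g$, and record the pair $(x',g)$. After $q-1$ steps, $S=\Z_q$. Following the records from any residue back to $0$ gives the required subset.

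There are at most $\log q$ prime powers $o\mid q$. For each of them we maintain doubly linked lists of the unspent elements with order divisible by $o$, of the members and the non-members of $S$ in each coset of the subgroup of order $o$, and of the cosets that have both. The lists take $O(q\log q)$ time to set up, and each step then takes $O(\log q)$ time.
\end{proof}

\subsection{Gaps Divisible by the Difference}
Let $Y$ be a finite nonempty set of integers. Let $\delta_j$ be the largest element of $Y-Y$ that is at most $2^j$. Let $\nu_j$ be the largest number of elements of $Y$ among $2^j$ consecutive integers, and put $\sigma_j=2^j/\nu_j$. Doubling a progression of length $2^j$ with gaps of size $\delta_j$ costs about $2^j/\delta_j$ pairs. The next lemma shows that these costs telescope.

\begin{lemma}\label{lem:scale}
For $j\geq1$ we have $\sigma_j\geq\sigma_{j-1}$. If moreover $\delta_j>0$, then
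\[
2^j/\delta_j\leq2+4(\sigma_j-\sigma_{j-1}).
\]
\end{lemma}
\begin{proof}
The first claim follows from $\nu_j\leq2\nu_{j-1}$. The second is then clear if $\delta_j\geq2^{j-1}$. Otherwise, the elements of $Y$ among any $2^j$ consecutive integers already lie among $2^{j-1}$ consecutive integers. So $\nu_j=\nu_{j-1}$, that is, $\sigma_j=2(\sigma_j-\sigma_{j-1})$. Also $\delta_j\geq\max\{1,\nu_j-1\}\geq\nu_j/2$. Hence $2^j/\delta_j\leq2\sigma_j=4(\sigma_j-\sigma_{j-1})$.
\end{proof}

\subsection{Augmenting Iteratively}
\begin{proof}[Proof of Lemma~\ref{lem:aug}]
Put $\gamma=m/n$. Since $X$ has at least $n$ distinct values, $\gamma\geq1$. The algorithm removes pairs from $X$ in two stages, and $X'$ consists of all removed elements.

\smallskip\noindent\textbf{Stage 1: choosing the differences.} For $i=0,1,\ldots$ we proceed as follows. Repeatedly remove a pair of smallest gap among the remaining pairs that are incongruent modulo $d_i$, until $d_i-1$ pairs have been removed. If $d_i=1$, or if we run out of incongruent pairs first, put $r=i$ and $\Delta_r=m$ and end the stage. Otherwise let $\Delta_i$ be the last, and hence largest, of the $d_i-1$ gaps. Apply Lemma~\ref{lem:res} to these gaps. It gives a divisor $q_i\geq2$ of $d_i$ and a set $T_i$ of $q_i-1$ pairs. Put $d_{i+1}=d_i/q_i$.

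This stage removes at most $2\sum d_i\leq4d_0$ elements. Afterwards, for every $i\leq r$, we have $\Delta_i\leq m$ and
\begin{equation}\label{eq:cong}
\text{two remaining elements with gap less than $\Delta_i$ are congruent modulo $d_i$.}
\end{equation}

\smallskip\noindent\textbf{Stage 2: growing the progression.} We start from $P$ and run phases $i=0,\ldots,r$. During phase $i$ the progression has difference $d_i$. Put
\[
M_i=2\Delta_i/d_{i+1}\quad(i<r),\qquad M_r=\ell .
\]
As long as the current length $L$ is less than $M_i$, we run a \emph{round}. It fixes $S=\min\{Ld_i,\Delta_i\}$ and considers the cells $[zS/2,\,zS/2+S)$ for $z\in\Z$. A \emph{step} of the round picks a cell whose smallest and largest remaining elements $a$ and $a+g$ have the largest gap, and removes these two. We show below that $g>0$. Since $g<S$, we have $g<Ld_i$, and $d_i\mid g$ by~\eqref{eq:cong}. So adding $\{a,a+g\}$ to the progression gives a progression that is longer by $g/d_i$. The round ends when the length reaches $2L$ or more.

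Once $L\geq M_i$ and $i<r$, we use $T_i$ to reduce the difference. Write the progression as $\{s\}+\{0,d_i,\ldots,Ld_i\}$. Let $E$ be the sum of the gaps in $T_i$. It is divisible by $d_{i+1}$, and
\[
E\leq q_i\Delta_i=M_id_i/2\leq Ld_i/2 .
\]
Let $z\in[E,Ld_i]$ be a multiple of $d_{i+1}$. Lemma~\ref{lem:res} gives a subset of $T_i$ whose gaps have a sum $e\equiv z\pmod{d_i}$. As $0\leq e\leq E$, we have $z-e\in\{0,d_i,\ldots,Ld_i\}$. Take the larger element of each pair in this subset and the smaller element of every other pair of $T_i$. Together with the term $s+z-e$, this represents $s+s'+z$, where $s'$ is the sum of the smaller elements of all pairs of $T_i$. We thus obtain a progression with difference $d_{i+1}$ and length
\[
(Ld_i-E)/d_{i+1}\geq q_iL/2\geq L .
\]

So the length never decreases, and it is at least $\ell$ after phase $r$. Every round starts with $16\leq L<2\ell$ and at least doubles $L$. Hence there are at most $\log\ell$ rounds in all.

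\smallskip\noindent\textbf{Counting the steps.} Consider any moment of Stage~2 at which at most $b+2$ elements have been removed, and let $X^*$ be the multiset that remains. We show that in fact at most $b$ elements have been removed, and that the next step, if there is one, has $g>0$. Since a step removes two elements, both statements then hold throughout, by induction.

Fix a phase $i$ in which a round has begun. Then $\Delta_i\geq8\gamma$. For $i<r$ this follows from $16\gamma\leq L<M_i\leq2\Delta_i$, and for $i=r$ it follows from $n\geq8$. We can cover $(0,m]$ by at most $3m/\Delta_i$ half-open intervals of length $\Delta_i/2$. One of them contains at least $\Delta_i/(3\gamma)$ distinct values of $X^*$. By~\eqref{eq:cong} these are congruent modulo $d_i$. Subtracting the smallest and dividing by $d_i$, we obtain a set $Y$ of integers with
\[
|Y|\geq\frac{\Delta_i}{3\gamma}>2,\qquad\operatorname{diam}(Y)<\frac{\Delta_i}{2d_i}.
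\]
In particular, two elements of $Y$ have a positive gap less than $\Delta_i/|Y|\leq3\gamma$. Define $\delta_j$ and $\sigma_j$ for this $Y$.

Consider a round of the phase that starts with length $L$, and choose $j$ with $2^{j+1}\leq L<2^{j+2}$. Then $2^j>4\gamma$, so $\delta_j>0$. Two elements of $X^*$ have gap $d_i\delta_j$, and this is at most both $Ld_i/2$ and $\Delta_i/2$. Being at most $S/2$ apart, they lie in a common cell. They have not been removed. So every step of this round up to the present moment has $g\geq d_i\delta_j>0$, and so does the next step if it belongs to this round. By Lemma~\ref{lem:scale}, the number of steps made in the round is at most
\[
\lceil L/\delta_j\rceil\leq1+4\cdot2^j/\delta_j\leq9+16(\sigma_j-\sigma_{j-1}).
\]

Different rounds have different values of $j$. In phase $i$ they all satisfy $j\leq J$, where $J$ is least with $2^J\geq M_i/2$. Since $M_i/2>\operatorname{diam}(Y)$, we have $\nu_J=|Y|$. So the differences $\sigma_j-\sigma_{j-1}$ in this phase add up to at most
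\[
\sigma_J\leq\frac{M_i}{|Y|}\leq\frac{3\gamma M_i}{\Delta_i}=
\begin{cases}6\gamma/d_{i+1}&\text{if }i<r,\\ 3\ell/n&\text{if }i=r.\end{cases}
\]
The $d_i$ at least halve from one phase to the next, so these bounds sum to at most $12\gamma+3\ell/n\leq15\ell/n$. Thus at most $9\log\ell+240\ell/n$ steps have been made, and at most $b$ elements have been removed.

\smallskip\noindent\textbf{Running time and witness.} Note that $d_0\leq|X|$. In Stage~1, the smallest gap of an incongruent pair is attained by neighbours in sorted order. So for each $d_i$ we keep a linked list and a heap of the incongruent neighbouring pairs. In Stage~2, each round builds a list for each nonempty cell and a heap of these cells; every element lies in two cells. Each of these $O(\log(d_0\ell))$ set-ups takes $O(|X|)$ time, and each removal takes $O(\log|X|)$ time. The calls to Lemma~\ref{lem:res} take $O(d_0\log d_0)$ time in total.

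A query undoes the operations in reverse order. For a step with pair $(a,a+g)$, it subtracts $a$ if the result lies in the previous progression, and $a+g$ otherwise. For a reduction of the difference, it calls Lemma~\ref{lem:res} as described above. The query time is $O(|X'|+1)$.
\end{proof}

\subsection{Generating Short Arithmetic Progressions}
Lemma~\ref{lem:aug} needs a progression to start from. We obtain it from the following lemma on multisets. Its existence part, with an unspecified constant, is the finite form of Folkman's conjecture proved by Szemer\'edi and Vu~\cite{SV06b}.

\begin{lemma}\label{lem:short}
Let $G$ be a sorted multiset of $71w$ integers from $\Z[1,w]$. In $O(w\log2w)$ time we can compute a progression of length $w$ in $\Sums(G)$ with difference at most $\max(G)$, and a witness with $O(w)$ query time.
\end{lemma}
\begin{proof}
Let $g$ be a most frequent value in $G$, and let $\mu$ be its multiplicity. The copies of $g$ give $P=\{0,g,\ldots,\mu g\}$. If $\mu\geq w$, we are done.

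Otherwise let $X$ consist of the other elements, so that $|X|>70w$. We apply Lemma~\ref{lem:aug} with $m=\ell=w$ and $n=\lceil16w/\mu\rceil\geq16$. The length of $P$ is $\mu\geq16w/n$, and
\[
b+2\leq4w+30\mu+18\log w+2\leq54w .
\]
After at most $b+2$ deletions, more than $16w$ elements remain. No value occurs more than $\mu$ times, so at least $n$ distinct values remain. Hence the lemma applies.
\end{proof}

\subsection{Putting Things Together}
\begin{proof}[Proof of Theorem~\ref{thm:ss}]
Since $n\leq m\leq n^2/20000$, we have $n\geq20000$. Put $w=\lceil32m/n\rceil\leq33m/n$. Then $71w\leq n/8$.

Sort $A$ as $a_1<\cdots<a_n$, and form the $\lfloor n/2\rfloor$ pairs $(a_{2i-1},a_{2i})$. Their gaps sum to less than $m$. Choose the $71w$ pairs with the smallest gaps, and let $G$ be the multiset of these gaps. At least $3n/8$ of the original pairs have gap at least $\max(G)$. Hence $\max(G)\leq3m/n\leq w$.

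Lemma~\ref{lem:short} gives a progression of length $w$ and difference $d_0\leq3m/n$ in $\Sums(G)$. Shift it by the sum of the smaller elements of the chosen pairs. The resulting progression $P$ lies in the subset sums of the $142w$ chosen elements: we take the larger element of a pair if its gap is used, and the smaller element otherwise.

Let $X$ consist of the other elements of $A$, so that $|X|\geq3n/4$. We apply Lemma~\ref{lem:aug} to $P$ and $X$, with $\lceil n/2\rceil$ in place of $n$. The length condition holds because $w\geq32m/n$. Moreover
\[
b\leq972\,\ell/n+18\log\ell\leq n/20+36\log n\leq n/4-2 ,
\]
so at least $\lceil n/2\rceil$ elements survive any $b+2$ deletions, and they are distinct. We obtain a progression of length $\ell$, with difference at most $d_0$, in $\Sums(A')$. Here $A'$ consists of $X'$ and the chosen pairs, so
\[
|A'|\leq142w+b\leq6000\,\ell/n+18\log\ell .
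\]
Since $\ell\leq n^2$, the running time is $O(n\log n)$. The two witnesses together have query time $O(|A'|)$.
\end{proof}

\section{Applications}\label{sec:app}
\begin{proof}[Proof of Theorem~\ref{thm:uss}]
\textbf{The algorithm.} Put $A=\{0,a_1,\ldots,a_n\}$, $m=a_n$ and $h=2t$. The instance is feasible if and only if $t\in hA$. Since $hm-t\geq tm$, we have $\omega=a_{n-1}/t$. Now apply Theorem~\ref{thm:all}.

\smallskip\noindent\textbf{The lower bound.} Under SETH, for every $\eps>0$ there is a $\delta>0$ such that Unbounded Subset Sum with $n$ items and target $T$ cannot be decided in time $O(T^{1-\eps}2^{\delta n})$. This is due to Abboud, Bringmann, Hermelin and Shabtay~\cite{ABHS22}; see~\cite[Theorem 8]{Kle22}.

Take such an instance, with items $b_1,\ldots,b_n\leq T$, and put
\[
g=\bigl\lceil T^{(\alpha-1)/(2-\alpha)}\bigr\rceil,\qquad m=gT+1,\qquad t=gm-1 .
\]
The new instance has items $gb_1,\ldots,gb_n,m$ and target $t$. A solution uses fewer than $g$ copies of $m$. Reducing modulo $g$ shows that it uses exactly $g-1$ copies, so the other items sum to $gT$. Hence the two instances are equivalent.

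The largest item is $m=\Theta(T^{1/(2-\alpha)})$. We have $t=\Theta(m^\alpha)$ and $m^2/t=\Theta(T)$. An algorithm with running time $n^{O(1)}(m^2/t)^{1-\eps}$ would therefore decide the original instance in time $n^{O(1)}T^{1-\eps}$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclude}
Both finite addition theorems admit deterministic near-linear time constructions: the first with Lev's optimal number of summands, and the second at the Szemer\'edi--Vu threshold with a coreset of optimal order. Three questions remain. We have not optimized the logarithmic factors in Theorem~\ref{thm:ka}, and we do not know whether $2k-1$ summands can be achieved in $O(n\log m)$ time. Theorem~\ref{thm:all} treats one target at a time, and our fast witness relies on the density of $A$, so polylogarithmic queries in the whole range are open. Finally, we have not determined the best constant in Theorem~\ref{thm:ss}.

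\end{document}
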